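\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Lengths of extremal rays of fiber type]
{Lengths of extremal rays of fiber type do not satisfy the ACC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14M25, 14J45.}
\keywords{ascending chain condition, lengths of extremal rays,
Mori fiber spaces, toric Fano varieties, Fano index}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{\operatorname{Cl}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
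We show that the ascending chain condition fails for lengths of extremal
rays of fiber type in every dimension at least four. It fails for
$\mathbb Q$-factorial terminal Mori fiber spaces, and it fails for toric
Fano varieties with Picard number one. For the latter, it holds once the
rank of the class group is bounded.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Shokurov's question whether lengths of extremal rays
satisfy the ascending chain condition (ACC). We work over $\mathbb C$, and
begin with the objects involved.

\begin{defn}[Lengths]
Let $X$ be a projective log canonical variety. The \emph{length} of a
$K_X$-negative extremal ray $R$ of $\overline{NE}(X)$ is
$$
l(R):=\min_{[C]\in R}(-K_X\cdot C),
$$
the minimum being taken over integral curves. The ray is \emph{of fiber
type} if its contraction $X\to T$ satisfies $\dim T<\dim X$. We then call
$X\to T$ a \emph{Mori fiber space} and write $l(X/T)=l(R)$. If $T$ is a
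point, then $X$ is a \emph{Fano variety with Picard number one}, and we
write $l(X)$. We assume $\mathbb Q$-factoriality only where we say so.
\end{defn}

Shokurov's question is recorded by Fujino and Ishitsuka in \cite{fi}. It
comes from an analogy with log canonical thresholds and minimal log
discrepancies. They observed that the answer is negative for rays of
birational type (\cite[Example 1.6]{fi}), and proposed the following
statement about rays of fiber type.

\begin{conj}[{\cite[Conjecture 1.3]{fi}}]\label{conj}
In each dimension, the lengths of $\mathbb Q$-factorial log canonical Fano
varieties with Picard number one satisfy the ACC.
\end{conj}

The toric case is \cite[Theorem 1.4]{fi}, and the case of surfaces is due
to Mayanskiy \cite{may}. Further evidence comes from the \emph{Fano index}
$\iota(X)$, the largest number such that $-K_X\sim_{\mathbb Q}\iota(X)H$
for a Cartier divisor $H$. The length is an integral multiple of
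$\iota(X)$, and Hacon--M\textsuperscript{c}Kernan--Xu \cite{hmx} proved
the ACC for Fano indices without assuming $\mathbb Q$-factoriality. For
terminal Fano varieties of fixed dimension, only finitely many lengths
occur, by Birkar's boundedness theorem \cite{bir}. For upper bounds on
lengths, see \cite{fujino} and \cite{fjlr}.

These results suggest that the ACC might hold for all rays of fiber type.
Our main theorem shows that it fails as soon as one allows a base of
positive dimension in Conjecture \ref{conj}, or drops
$\mathbb Q$-factoriality.

\begin{thm}[Main theorem]\label{main}
Let $n\geq 4$.
\begin{enumerate}
\item For every integer $k\geq1$, there is a Mori fiber space $Y\to T$
with general fiber $\mathbb P^1$ such that $Y$ is a $\mathbb Q$-factorial
terminal projective $n$-fold and
$$
l(Y/T)=\frac{2k}{2k+1}.
$$
\item There are $n$-dimensional toric Fano varieties $X_1,X_2,\ldots$ with
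Picard number one such that
$$
l(X_1)<l(X_2)<l(X_3)<\cdots .
$$
\end{enumerate}
\end{thm}

The varieties in (2) are klt, like all toric Fano varieties. Their class
groups have unbounded rank. The next theorem shows that this is
unavoidable. Its case $r=1$ is the theorem of Fujino and Ishitsuka.

\begin{thm}\label{positive}
Fix $n$ and $r$. The lengths of $n$-dimensional toric Fano varieties $X$
with Picard number one and $\operatorname{rank}\Cl(X)\leq r$ satisfy the
ACC.
\end{thm}

We do not settle Conjecture \ref{conj} itself. Theorem \ref{main} shows
that a proof of it has to use $\mathbb Q$-factoriality, unlike the proof
for Fano indices, and cannot extend to Mori fiber spaces.

For (1), we projectivize a reflexive sheaf on a factorial threefold with a
node. Projectivizations of reflexive sheaves were studied by
Ballico--Wi\'sniewski \cite{bw}. We produce the sheaf by the Serre
construction (cf.~\cite{har}). The idea of realizing a given singularity
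on a factorial hypersurface is also known (see, for example, \cite{bn}).
For (2), we construct a polytope whose edges are not too short, and which
is held rigid by a long chain of linear relations. Such chains are
familiar from the study of indecomposable polytopes (cf.~\cite{mcm}). Ours
multiplies a parameter by a fixed factor in each period, and so creates
large denominators without creating short edges.

The following example gives one more consequence of the construction.

\begin{ex}\label{ex}
Let $H_k$ be the ample generator of $\operatorname{Pic}(X_k)$, with $X_k$
as in Theorem \ref{main} (2). Then
$$
\min_C(H_k\cdot C)=\frac{l(X_k)}{\iota(X_k)}\longrightarrow\infty .
$$
Indeed, if this integer were constant on a subsequence, the Fano indices
would increase strictly along it, against Theorem \ref{hmx} below. So the
Fano index can tend to zero while the length stays bounded from below.
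\end{ex}

\section{Preliminaries}

We collect here the facts needed later. Our reference for toric geometry
is \cite[Chapters 4, 6, and 7]{cls}.

\begin{say}[Polyhedra and curves]\label{poly}
Let $M$ and $N$ be dual lattices. A segment in $M_{\mathbb R}$ has
\emph{length} $t>0$ if the difference of its end points is $tu$ with
$u\in M$ primitive. If we only know that $u\in M\setminus\{0\}$, then the
length is at least $t$.

A full-dimensional rational polyhedron $P\subset M_{\mathbb R}$ with a
vertex defines a toric variety $X_P$, projective over an affine variety,
with a relatively ample $\mathbb Q$-Cartier divisor $L_P$. The bounded
edges of $P$ correspond to the complete torus invariant curves, and their
lengths are the $L_P$-degrees of these curves. Under the torus action,
every complete curve degenerates to a sum of invariant ones. Hence the
least $L_P$-degree of a complete curve is the least length of a bounded
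edge.
\end{say}

\begin{say}[Toric Fano varieties]\label{fano}
Suppose that $P$ is a polytope defined by finitely many inequalities
$\langle v,\cdot\rangle\geq-1$ with $v\in N$ primitive. Redundant
inequalities are allowed. Then $L_P=-K_{X_P}$, so $X_P$ is a Fano variety.

We say that $v\in N_{\mathbb R}$ is \emph{tight} at $z\in P$ if
$\langle v,\cdot\rangle\geq -1$ on $P$, with equality at $z$. All vectors
that are tight at $z$ lie in one cone of the fan of $X_P$. The space
$\operatorname{Pic}(X_P)_{\mathbb R}$ consists of the functions
$g:N_{\mathbb R}\to\mathbb R$ that are linear on each cone, modulo linear
functions. Such a $g$ is determined by its values on the defining vectors,
and it respects every linear relation among vectors that are tight at a
common point.
\end{say}

\begin{thm}[{\cite[Corollary 1.10]{hmx}}]\label{hmx}
The Fano indices of log canonical Fano varieties of fixed dimension
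satisfy the ACC.
\end{thm}

We also need a form of the Morse lemma that keeps track of an ideal.

\begin{lem}\label{morse}
Let $\mathfrak m$ be the maximal ideal of $\mathbb C[[t_1,\ldots,t_4]]$,
let $I\subset\mathfrak m$ be an ideal, and let $q$ be a nondegenerate
quadratic form. If $\phi\in\mathfrak m^2I$, then some automorphism
preserving $I$ sends $q+\phi$ to $q$.
\end{lem}

\begin{proof}
Suppose that $\phi\in\mathfrak m^iI$ with $i\geq2$. The partial
derivatives of $q$ generate $\mathfrak m$, so
$\phi=\sum\eta_a\,\partial q/\partial t_a$ with
$\eta_a\in\mathfrak m^{i-1}I$. The substitution $t\mapsto t-\eta$ is the
identity modulo $I$. It sends $q+\phi$ to $q+\phi'$, where
$$
\phi'=q(\eta)+\phi(t-\eta)-\phi(t)\in\mathfrak m^{i+1}I.
$$
We iterate and pass to the limit.
\end{proof}

\section{Proof of the main theorem: Mori fiber spaces}

In this section we prove Theorem \ref{main} (1). We first work over an
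affine quadric cone, and then transplant the example to a factorial
projective threefold. Fix $k\geq 1$.

\begin{say}[The local model]\label{local}
We give a polynomial ring in seven variables the following bigrading.
$$
\begin{array}{c|cccc}
 & x_1,x_2 & y_1,y_2 & z_1,z_2 & w\\ \hline
\text{weight} & 1 & -1 & -k & k+1\\
\text{degree} & 0&0&1&1
\end{array}
$$
The polynomial
$$
F=x_1z_1+x_2z_2+(y_1^{2k}+y_2^{2k})w
$$
has weight $1-k$ and degree $1$. It defines a normal hypersurface
$Z\subset\mathbb A^7$. Let $A_i$ be the space of functions on $Z$ of
weight $0$ and degree $i$, and put
$$
Q=\Spec A_0,\qquad Y_0=\Proj\bigoplus_{i\geq0}A_i .
$$
Since $A_0=\mathbb C[x_iy_j]$, the variety $Q=\{q=0\}\subset\mathbb A^4$
is a quadric cone with a node at the origin.

Let $\mathcal O\langle i\rangle$ be the line bundle on
$Q^\circ=Q\setminus\{0\}$ given by the functions of $x,y$ of weight $i$.
Over $Q^\circ$ we have $x\neq0$ and $y\neq0$. There $Y_0$ is the
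$\mathbb P^1$-bundle associated to
$$
\mathcal M=\operatorname{coker}\bigl(\mathcal O\langle k-1\rangle
\xrightarrow{\,F\,}\mathcal O\langle k\rangle^{\oplus2}\oplus
\mathcal O\langle -k-1\rangle\bigr).
$$
Our choice of weights makes $\det\mathcal M$ trivial. The loci $\{x=0\}$
and $\{y=0\}$ have codimension two in $Z$. Therefore
\begin{equation}\label{reflexive}
A_i=H^0(Q^\circ,\Sym^i\mathcal M)=(\Sym^iA_1)^{**}.
\end{equation}
\end{say}

\begin{lem}\label{localprop}
The fourfold $Y_0$ has terminal quotient singularities, and its fiber over
$0\in Q$ has dimension two. The least degree of the $\mathbb Q$-line
bundle $\mathcal O(2)$ on a curve in this fiber is $2k/(2k+1)$.
\end{lem}

\begin{proof}
The variety $Y_0$ is the quotient by $\mathbb G_m^2$ of the open subset of
$Z$ on which one of the products $z_ix_j$, $wy_j$, $z_iw$ is nonzero. This
open set is smooth. Indeed, if $z\neq0$, then some
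$\partial F/\partial x_i$ is nonzero. If $z=0$, then $w\neq0$ and
$y\neq0$, so some $\partial F/\partial y_j$ is nonzero.

The bidegree of any of $x_i,y_i$ and that of any of $z_j,w$ form a basis
of $\mathbb Z^2$. Hence the action is free outside $\{x=y=0\}$. Along this
locus the stabilizer is $\mu_{2k+1}$. On the slice $z_1=w=1$ we can
eliminate $x_1$, and similarly on $z_2=w=1$. This shows that the
singularities of $Y_0$ are of type
$$
\mathbb A^1\times\tfrac1{2k+1}(1,-1,-1).
$$
They are terminal by the Reid--Tai criterion. The fiber over $0$ is the
image of $\{x=0\}\cup\{y=0\}$, so it has dimension two.

Omitting the equation $F$, we obtain a toric variety containing $Y_0$. The
polyhedron of $\mathcal O(2)$ on it consists of the nonnegative real
exponent vectors of weight $0$ and degree $2$. Written as monomials, its
vertices are
$$
z_i^2x_j^{2k},\qquad w^2y_j^{2k+2},\qquad
z_i^{\frac{2k+2}{2k+1}}w^{\frac{2k}{2k+1}}.
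$$
The bounded edges, listed by the variables that occur on them, have the
following lengths.
$$
\begin{array}{cccccc}
z_i,w,x_j\ &\ z_i,w,y_j\ &\ z_1,z_2,w\ &\ z_1,z_2,x_j\ &
\ z_i,x_1,x_2\ &\ w,y_1,y_2\\ \hline
\frac{2k}{2k+1}&\frac{2k+2}{2k+1}&\frac{2k+2}{2k+1}&2&2k&2k+2
\end{array}
$$
By \ref{poly}, every complete curve has degree at least $2k/(2k+1)$. This
value is attained on the curve $\{x_1=y_1=y_2=z_2=0\}$, which lies in
$Y_0$.
\end{proof}

\begin{lem}\label{global}
There are a factorial projective threefold $T$, smooth outside a point
$0$, and a reflexive sheaf $\mathcal E$ of rank two on $T$ with the
following properties.
\begin{enumerate}
\item[(i)] The completion of $(T,\mathcal E)$ at $0$ is isomorphic to that
of $(Q,A_1)$.
\item[(ii)] At any other point, $\mathcal E$ is free or is isomorphic to
$\mathcal O^{\oplus3}/\mathcal O\cdot(t_1,t_2,t_3)$, where $t_1,t_2,t_3$
are local coordinates.
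\end{enumerate}
\end{lem}

\begin{proof}
The zero scheme in $Q^\circ$ of a general section $\sigma\in A_1$ is
smooth of codimension two. As $\det\mathcal M$ is trivial, the wedge
product with $\sigma$ gives an exact sequence
\begin{equation}\label{serre}
0\to A_0\xrightarrow{\,\sigma\,} A_1\to I\to0
\end{equation}
with $I\subset A_0$ an ideal. The module $A_1$ is not free at $0$, by
Lemma \ref{localprop}, so $I$ vanishes at $0$. The sequence shows that $I$
has depth at least two there. Thus $I$ defines a reduced curve
$W\subset Q$ through $0$, smooth outside $0$.

Blowing up points at infinity of $\mathbb P^4$, we find a smooth
projective fourfold $U\supset\mathbb A^4$ in which the closure
$\overline W$ is smooth outside $0$. Let $\mathcal I_W$ be the ideal sheaf
of $\overline W$ in $U$. Let $\mathcal J\subset\mathcal I_W$ be the
subsheaf that has stalk $(q)+\mathfrak m^2\mathcal I_{W,0}$ at $0$ and
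equals $\mathcal I_W$ elsewhere. For a sufficiently ample divisor $H$, let
$T$ be the zero locus of a general section of $\mathcal J(H)$.

By Bertini's theorem, $T$ is smooth outside $\overline W$. Along
$\overline W\setminus\{0\}$, the differential of its equation is a general
member of a generating space of sections of a rank three bundle on a
curve, so it has no zero. At $0$, the equation is $q+\phi$ with
$\phi\in\mathfrak m^2\mathcal I_{W,0}$, up to a unit. By Lemma
\ref{morse}, the pairs $(T,\overline W)$ and $(Q,W)$ have isomorphic
completions at $0$. We identify them.

Let $U'\to U$ be the blow-up of $0$, with exceptional divisor $E$. The
strict transform $T'$ of $T$ is smooth, and its class $H-2E$ is ample. By
the Lefschetz theorem,
$\operatorname{Pic}(U')\simeq\operatorname{Pic}(T')$. Hence $\Cl(T)$ is
generated by restrictions of line bundles on $U$, and $T$ is factorial.

Let $\mathcal I$ be the ideal sheaf of $\overline W$ in $T$. The sheaf
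$\mathcal G=\mathcal Ext^1(\mathcal I,\mathcal O_T)$ is torsion free of
rank one on $\overline W$, and invertible outside $0$. The class of
\eqref{serre} is an element $\xi_0\in\widehat{\mathcal G}_0$. It generates
a submodule of finite colength, because $A_1$ is locally free on
$Q^\circ$. Let $\mathcal G'\subset\mathcal G$ be the invertible
$\mathcal O_{\overline W}$-module whose completion at $0$ is this
submodule and which equals $\mathcal G$ elsewhere.

Let $\mathcal L$ be a sufficiently ample line bundle on $T$. A general
section $\xi$ of $\mathcal G'\otimes\mathcal L$ is a generator at $0$ and
has only simple zeros. Since $H^2(T,\mathcal L)=0$, it comes from an
extension
$$
0\to\mathcal L\to\mathcal E\to\mathcal I\to0 .
$$
At $0$, the class $\xi$ is a unit multiple of $\xi_0$, which gives (i).
At another point of $\overline W$, write $\mathcal I=(t_1,t_2)$ and
represent $\xi$ by a function $f$. Then
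$\mathcal E\simeq\mathcal O^{\oplus3}/\mathcal O\cdot(t_1,t_2,f)$, and $f$
is a unit or a third coordinate. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
With $T$ and $\mathcal E$ as in Lemma \ref{global}, put
$$
Y=\Proj_T\bigoplus_{i\geq0}(\Sym^i\mathcal E)^{**}.
$$
Reflexive hulls commute with completion. By \eqref{reflexive} and faithful
flatness, this algebra is finitely generated at $0$, and
$(Y,\mathcal O(1))$ agrees with $(Y_0,\mathcal O(1))$ over the completed
local ring. At the finitely many other points where $\mathcal E$ is not
free, its symmetric powers are already reflexive. Near such a point, $Y$
is the smooth hypersurface $\sum t_iu_i=0$ in $T\times\mathbb P^2$.
Elsewhere, $Y$ is a $\mathbb P^1$-bundle.

By Lemma \ref{localprop}, $Y$ is therefore a terminal projective fourfold,
and it is a $\mathbb P^1$-bundle outside finitely many two-dimensional
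fibers. So $\Cl(Y)$ is generated by $\mathcal O(1)$, which is
$\mathbb Q$-Cartier, and by the pull-back of
$\Cl(T)=\operatorname{Pic}(T)$. It follows that $Y$ is
$\mathbb Q$-factorial, that $\rho(Y/T)=1$, and that
$-K_Y\equiv_T\mathcal O(2)$. Thus $Y\to T$ is a Mori fiber space.

Curves in the fibers over $T\setminus\{0\}$ have anticanonical degree at
least two. Lemma \ref{localprop} now gives $l(Y/T)=2k/(2k+1)$. For $n>4$,
we take the product of $Y\to T$ with $\mathbb P^{n-4}$.
\end{proof}

\section{Proof of the main theorem: Fano varieties}

In this section we prove Theorem \ref{main} (2). We treat $n=4$ first. The
polytope is built from a self-similar configuration of points in a plane.

\begin{say}[Six points]\label{six}
Put $\Lambda=8^4$, $B=\Lambda^3$, $S=\Lambda(4\Lambda-5)$, and
$$
D=\bigl(3BS(S-1)(2\Lambda-1)(4\Lambda-1)(8\Lambda-1)\bigr)^2 .
$$
In a plane with coordinates $(\alpha,\nu)$, let
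$\tau(\alpha,\nu)=(\Lambda\alpha,\nu)$, and consider the lines
$$
L_0:\nu=\frac{4\alpha}S,\quad L_1:\nu=D+\frac\alpha S,\quad
L_2:\nu=2D+\frac{\alpha}{2\Lambda S},\quad L_3=\tau L_1 .
$$
Let $p_0=L_1\cap\{\nu=\alpha\}$, let $p_i=L_0\cap L_i$ for $i=1,2,3$, and
let $q_i=L_i\cap L_{i+1}$ for $i=1,2$. The values of
$(\alpha/(SD),\nu/D)$ at these points are
\begin{align*}
p_0&:\tfrac1{S-1}(1,S), & p_1&:\tfrac13(1,4), &
p_2&:\tfrac{4\Lambda}{8\Lambda-1}(1,4),\\
p_3&:\tfrac{\Lambda}{4\Lambda-1}(1,4), &
q_1&:\tfrac1{2\Lambda-1}(2\Lambda,4\Lambda-1), & q_2&:(2\Lambda,3).
\end{align*}
By the choice of $D$, each of the six points satisfies
\begin{equation}\label{arith}
\alpha\in B\mathbb Z,\quad \nu\in\mathbb Z,\quad
\text{every prime factor of $\alpha$ divides $\nu$}.
\end{equation}
This property is preserved by $\tau$ and by multiplication by $2$. We
write $p_1=(\alpha_1,\nu_1)$. The line through $2p_1$ and $q_1$ has slope
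$-1/(\Lambda(2\Lambda+2))$. It therefore passes through $(d_0,-1)$, where
$$
d_0=\alpha(q_1)+\Lambda(2\Lambda+2)\bigl(1+\nu(q_1)\bigr).
$$
We have $d_0\in\Lambda\mathbb Z$ and $d_0>2SD$.
\end{say}

\begin{say}[The chain]\label{chain}
Let $m\geq8$ be a power of two, which will be fixed in Proposition
\ref{edges}. Let $k$ be large compared with $m$, and put
$$
d=\Lambda^kd_0,\qquad K=4k+1 .
$$
The index $j$ runs cyclically through $-3,-2,\ldots,K+3$. We define
\begin{gather*}
\Gamma_{-2}=\{mp_1\},\quad \Gamma_{-1}=\{p_1,q_1\},\quad
\Gamma_0=\{p_0,q_1\},\\
\Gamma_1=\{p_1,q_1\},\quad\Gamma_2=\{p_2,q_1\},\quad
\Gamma_3=\{p_2,q_2\},\quad\Gamma_4=\{p_3,q_2\},\\
\Gamma_j=\tau\Gamma_{j-4}\ \ (5\leq j\leq K),\qquad
\Gamma_{K+1}=\{2\tau^kp_1\}.
\end{gather*}
The sets $\Gamma_{-3}$, $\Gamma_{K+2}$, and $\Gamma_{K+3}$ are empty. In
each two-point set, the first point has smaller $\alpha$. We call it the
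\emph{left} point and the other the \emph{right} point. The two span a
line with slope in $(0,1)$ and with $\nu$-intercept $D$ or $2D$. For
$-2\leq j\leq K$, the pair $(\Gamma_j,\Gamma_{j+1})$ has one of three
types.
\begin{enumerate}
\item[(a)] If $j=-1$, or if $j\geq0$ is even, the two sets span the same
line.
\item[(b)] If $j$ is odd and $1\leq j<K$, the right points coincide and
the left points are proportional.
\item[(c)] If $j=-2$ or $j=K$, one set consists of a multiple of the left
point of the other.
\end{enumerate}
All points satisfy $0<\alpha<d$, and all but $p_0$ satisfy
$\nu\leq\alpha/4$. The right points and the points of the one-point sets
satisfy $\nu>2D$. We also put
$$
c_j=8^j\ \ (j\geq0),\qquad c_{-1}=B,\quad c_{-2}=mB,\quad c_{-3}=8mB .
$$
Each $c_j$ is a power of two. It divides $d$, and it divides $\alpha$ for
all $(\alpha,\nu)\in\Gamma_j$.
\end{say}

\begin{say}[The polytope]\label{polytope}
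The vectors $w_j=(j,1)$ for $-2\leq j\leq K+1$, together with
$$
w_{-3}=(-1,0),\qquad w_{K+2}=(1,0),\qquad w_{K+3}=-w_{K+1},
$$
are the cyclically ordered generators of a smooth complete fan in
$\mathbb R^2$. In $\mathbb R^2\times\mathbb R\times\mathbb R$ we put, for
$u=(\alpha,\nu)$,
$$
v_j^{\pm}=\Bigl(\frac d{c_j}w_j,\mp1,d\Bigr),\qquad
v_j(u)=\Bigl(\frac\alpha{c_j}w_j,0,\alpha-1-\nu\Bigr).
$$
The vector $v_j(0)=(0,0,-1)$ is independent of $j$. Let $P$ be the set of
points $(x,s,y)\in\mathbb R^2\times\mathbb R\times\mathbb R$ that satisfy
$\langle v,\cdot\rangle\geq-1$ for all $v=v_j^\pm$ and all $v=v_j(u)$ with
$u\in\Gamma_j\cup\{0\}$. These vectors lie in $\mathbb Z^4$, and they are
primitive by \eqref{arith}.

To describe $P$, we use the functions
\begin{align*}
\chi_u(y)&=1+\frac d\alpha\bigl((1+\nu)y-1\bigr), &
\chi_j&=\max\bigl(\{0\}\cup\{\chi_u\,;\,u\in\Gamma_j\}\bigr),\\
\theta_j(s,y)&=\max\{|s|,\chi_j(y)\}, &
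h_j&=\frac{c_j}d(1+dy-\theta_j).
\end{align*}
Put $\omega=1+dy-|s|$, and let $\Delta$ be the triangle
$\{\omega\geq0,\ y\leq1\}$ in the $(s,y)$-plane. Since the $w_j$
positively span $\mathbb R^2$, we have $\omega\geq0$ on $P$. Hence
$$
P=\{(x,s,y)\,;\,(s,y)\in\Delta,\
\langle w_j,x\rangle\geq-h_j(s,y)\text{ for all }j\}.
$$
So $P$ is bounded, and $X=X_P$ is a toric Fano fourfold by \ref{fano}.

To a line $\nu=\nu_0+\lambda\alpha$ with $\nu_0\geq0$ we attach the point
$y=1/(1+\nu_0)$, $s=1+d\lambda y$. At this point,
\begin{equation}\label{dual}
\frac\alpha d\bigl(s-\chi_u(y)\bigr)=y\,(\nu_0+\lambda\alpha-\nu).
\end{equation}
\end{say}

\begin{lem}\label{slice}
Let $(s,y)\in\Delta$. If $\omega=0$, the fiber of $P$ over $(s,y)$ is the
point $x=0$. If $\omega>0$, it is a polygon with one side for each $w_j$,
and every side has length at least $\omega/d$.
\end{lem}

\begin{proof}
Evaluating at $y=-1/d$ and at $y=1$, we see that $\chi_{p_0}\leq1+dy$ on
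$\Delta$, and that $\chi_u\leq(1+dy)/2$ for every other point $u$ of the
chain. Therefore
$$
0\leq h_j\leq \frac{c_j\omega}d\ \text{ for all }j,\qquad
h_j\geq\frac{c_j\omega}{2d}\ \text{ for }j\neq0 .
$$
This settles the case $\omega=0$.

Write $w_{j-1}+w_{j+1}=b_jw_j$. Then $b_{-3}=K+3$, and $0\leq b_j\leq2$
for all other $j$. If all the numbers $h_{j-1}+h_{j+1}-b_jh_j$ are
positive, they are the lengths of the sides of the fiber. Let $j'=j+1$ for
$0\leq j\leq K+2$, and $j'=j-1$ otherwise. Then $j'\neq0$ and
$c_{j'}\geq\max\{4,4b_jc_j\}$. For $j=-3$, this holds because $j'=K+3$ and
$k$ is large. Hence
$$
h_{j-1}+h_{j+1}-b_jh_j\geq
\Bigl(\frac{c_{j'}}2-b_jc_j\Bigr)\frac\omega d\geq\frac\omega d,
$$
as required.
\end{proof}

\begin{prop}\label{picard}
The variety $X$ has Picard number one.
\end{prop}

\begin{proof}
Let $g$ be linear on each cone of the fan. All the $v_j^\pm$ are tight at
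$(0,0,-1/d)\in P$. After subtracting a linear function, we may assume that
$g$ vanishes on the cone that they span. Put $u_\infty=(d,-1)$. Since
$v_j(u_\infty)=(v_j^++v_j^-)/2$, we have $g(v_j(u_\infty))=0$.

\begin{claim}
Let $L:\nu=\nu_0+\lambda\alpha$ be a line with $\nu_0\geq0$ and
$\lambda\leq1$. Assume that no point of
$\Gamma_j\cup\Gamma_{j+1}\cup\{u_\infty\}$ lies above $L$. Then there is
an affine function $g_L$ on $L$ such that $g(v_i(u))=g_L(u)$ for
$i\in\{j,j+1\}$ and $u\in L\cap(\Gamma_i\cup\{0,u_\infty\})$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $(s,y)$ be the point attached to $L$. As $\chi_{u_\infty}=0$, formula
\eqref{dual} gives $s\geq0$ and $\theta_j=\theta_{j+1}=s$. The assumptions
on $\nu_0$ and $\lambda$ give $(s,y)\in\Delta$. By Lemma \ref{slice},
there is a point of $P$ over $(s,y)$ at which $v_j^+$ and $v_{j+1}^+$ are
tight. We have
$$
v_i(u)=\frac\alpha d\,v_i^++\Bigl(0,\frac\alpha d,-1-\nu\Bigr).
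$$
It follows that all the vectors $v_i(u)$ in the statement are tight at the
same point. So $g$ agrees on them with a linear function that kills
$v_j^+$ and $v_{j+1}^+$. The last summand above is affine in $u$ and
independent of $i$, which proves the claim.
\end{proof}

Let $\gamma$ be the affine function on the plane with
$\gamma(u)=g(v_1(u))$ for $u=0,p_1,q_1$. We show that
\begin{equation}\label{propagate}
g(v_j(u))=\gamma(u)\quad\text{for all $j$ and all }u\in\Gamma_j,
\end{equation}
by moving along the chain in both directions from $j=1$. To cross a pair
of type (a), apply the claim to the common line. To cross a pair of type
(c), apply it to the line through $0$ and the left point. To cross a pair
of type (b), apply it twice. The line $\tau^iL_0$ through $0$ and the left
points determines the new left value. The line $\tau^iL_2$, which contains
the common right point, determines the new right value. This proves
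\eqref{propagate}.

Two more relations remain. First, apply the claim with $j=K$ to the line
through $2\tau^kp_1$, $\tau^kq_1$, and $u_\infty$. It gives
$\gamma(u_\infty)=0$. Second, the vectors $v_0(p_0)$, $v_0(0)$, and all
$v_j^+$ are tight at $(0,d+1,1)\in P$. The difference $v_0(p_0)-v_0(0)$
lies in $\mathbb R^2\times\{0\}\times\{0\}$, which is spanned by the
differences of the $v_j^+$. This gives $\gamma(p_0)=\gamma(0)$.

Thus $\gamma$ is a multiple of $d+1-\alpha+\nu$. Since $\gamma$ determines
$g$, we get $\rho(X)=1$.
\end{proof}

\begin{prop}\label{edges}
We can choose $m$ so that, for all sufficiently large $k$,
\begin{equation}\label{formula}
l(X)=\frac1{1+m\nu_1}
\left(1-\frac{m\alpha_1-m\nu_1-1}{\Lambda^kd_0}\right).
\end{equation}
\end{prop}

\begin{proof}
The zero of $\chi_u$ is $y_u=(1-\alpha/d)/(1+\nu)>0$. Put
$y_*=y_{mp_1}$. The right hand side of \eqref{formula} equals $y_*+1/d$,
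and it is less than $1/(m\nu_1)$. By \ref{poly}, we have to show that it
is the least length of an edge of $P$.

\smallskip
\emph{Step 1: constants.} For a right point $q$ we have
$\alpha/d\leq2SD/d_0<1$ and $\nu\in\{\nu(q_1),\nu(q_2)\}$. So $y_q$ is
bounded away from zero, and $y_q\leq1/(2+2D)$. If the right points $q,q'$
of two consecutive sets differ, then they are $\tau^iq_1,\tau^iq_2$ or
$\tau^iq_2,\tau^{i+1}q_1$. In either case, $y_q-y_{q'}$ depends only on
$k-i$ and has a nonzero limit as $k-i\to\infty$. Hence there is
$\delta>0$, independent of $k$ and $m$, such that the numbers
\begin{equation}\label{heights}
y_q,\quad y_{q'},\quad \frac1{1+2D},\quad\frac1{1+D},\quad1
\end{equation}
are at least $2\delta$, and any two of them are equal or differ by at
least $\delta$.

For a given $j$, write $c=\min\{c_j,c_{j+1}\}$. As $k$, $m$, and $j\neq-2$
vary, the integers $\alpha/c$ with
$(\alpha,\nu)\in\Gamma_j\cup\Gamma_{j+1}$ take only finitely many values,
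because $c_{j+4}=\Lambda c_j$ for $j\geq0$. Let $G$ be a positive common
multiple of these values, and put $G'=G(1+D)(1+2D)$. We fix $m$ such that
$$
\frac1{m\nu_1}<\varepsilon:=\min\Bigl\{\frac\delta G,\frac1{G'}\Bigr\}.
$$
In particular, $y_*<\delta$.

\smallskip
\emph{Step 2: the edges.} Suppose that $\Gamma_j$ has left point $p$ and
right point $q$, and that their line has intercept $\nu_0$. By
\eqref{dual}, the function $\chi_j$ equals $0$, $\chi_q$, and $\chi_p$ in
turn, with breaks at $y_q$ and $1/(1+\nu_0)$. If $\Gamma_j=\{u\}$, the
only break is at $y_u$. For $j=K+1$ we have $y_u=y_{\tau^kq_1}$, because
$u$, $\tau^kq_1$, and $(d,-1)$ are collinear.

Let $\Sigma_j$ be the subdivision of $\Delta$ into the domains of
linearity of $\theta_j$. Its walls are the graphs $|s|=\chi_j(y)$ and, for
a two-point set, the horizontal segment between them at height
$y=1/(1+\nu_0)$.

Let $\Sigma_{j,j+1}$ be the common refinement of $\Sigma_j$ and
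$\Sigma_{j+1}$. Each of its vertices has height $-1/d$, or $y_*$, or one
of the numbers \eqref{heights}. To see this, we check that the graphs of
$\chi_j$ and $\chi_{j+1}$ do not cross at any other height. In type (a),
the functions have the same second break and agree there. In type (b),
they agree up to the lower of their second breaks and at $y=1$, and their
difference has only one break in between. In type (c), let $u$ be the
single point. On $[y_u,1]$, one function is affine and the other is convex
but not affine. They agree at both ends, so the first is strictly larger
in the interior.

By Lemma \ref{slice}, at a point of $P$ with $\omega>0$, the equality
$\langle w_j,x\rangle=-h_j$ holds for at most two indices, and these are
consecutive. Thus the edges of $P$ are of two kinds:
\begin{enumerate}
\item[(I)] the $j$-th side of the fiber over a vertex of $\Sigma_j$ with
$\omega>0$;
\item[(II)] the lift of an edge of $\Sigma_{j,j+1}$ given by
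$\langle w_i,x\rangle=-h_i$ for $i=j,j+1$.
\end{enumerate}
The two edges on which $\omega=0$ are included in (II).

\smallskip
\emph{Step 3: edges of kind} (I). Every vertex in question satisfies
$|s|\leq(1+dy)/2$. By Lemma \ref{slice}, the edge has length at least
$\omega/d\geq y/2\geq\delta$, unless the vertex is $(0,y_*)$. In that case
the length is at least $\omega/d=y_*+1/d$.

\smallskip
\emph{Step 4: edges of kind} (II) \emph{with $y$ nonconstant.} The
functions $\xi_i=\langle w_i,x\rangle$ for $i=j,j+1$, together with $s$
and $y$, are lattice coordinates. On the edge we have
\begin{equation}\label{xi}
\xi_i=\frac{c_i}d(\theta_i-1)-c_iy .
\end{equation}
The derivative of each of $s,\theta_j,\theta_{j+1}$ with respect to $y$ is
$0$, $\pm d$, or $\pm d(1+\nu)/\alpha$ for some
$(\alpha,\nu)\in\Gamma_j\cup\Gamma_{j+1}$. Since $c$ divides $d$, $c_j$,
and $c_{j+1}$, the tangent vector with $y$-component $G$ is integral when
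$j\neq-2$.

For $j=-2$ the same is true, except on the two edges
$s=\pm\chi_{-2}(y)$, $y_*\leq y\leq1$. Indeed, on the other edges the
point $mp_1$ enters only through $\theta_{-2}$, and the factor $m$ cancels
against $c_{-2}=mB$ in \eqref{xi}. The two exceptional edges are not
subdivided, by Step 2. On them, the tangent vector with $y$-component
$m\alpha_1/B$ is integral. So their length is at least
$$
\frac{(1-y_*)B}{m\alpha_1}\geq\frac{2B}{S}\cdot\frac1{m\nu_1}
>\frac1{m\nu_1}.
$$

By Steps 1 and 2, each remaining edge has length at least $\delta/G$,
unless it lies over the segment $s=0$, $-1/d\leq y\leq y_*$. This segment
is an edge of $\Sigma_{j,j+1}$ for $j=-3,-2$. On it,
$\theta_j=\theta_{j+1}=0$. By \eqref{xi}, the tangent vector with
$y$-component $1$ is integral, so the length is exactly $y_*+1/d$.

\smallskip
\emph{Step 5: edges of kind} (II) \emph{with $y$ constant.} Here $y$ is
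$1/(1+2D)$, $1/(1+D)$, or $1$. By \eqref{xi}, the tangent vector with
$s$-component $d/c$ is integral. So the length is at least the difference
of the values of $cs/d$ at the end points.

At an end point, $|s|$ is $0$, $d+1$, $\chi_j(y)$, or $\chi_{j+1}(y)$. For
$j=-2$, the value $\chi_{-2}(y)$ occurs only at $y=1$, where it equals
$\chi_{-1}(1)$. A nonempty $\Gamma_i$ contains a point with $\nu>2D$, so
$\chi_i(y)>1$. Moreover,
$$
\frac cd\,\chi_u(y)=\frac cd+\frac{(1+\nu)y-1}{\alpha/c},\qquad
\frac cd\,(d+1)=\frac cd+c .
$$
Therefore every nonzero value of $c|s|/d$ at an end point lies in
$c/d+(1/G')\mathbb Z_{>0}$. The length is thus at least $1/G'$.

\smallskip
Every edge has now been shown to have length at least $y_*+1/d$, and this
value is attained in Step 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
We have $m\alpha_1>m\nu_1+1$, so \eqref{formula} increases strictly with
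$k$. Propositions \ref{picard} and \ref{edges} therefore settle the case
$n=4$.

Let $n\geq5$ and $a=n-3$. Let $e_0,\ldots,e_a\in\mathbb Z^a$ be the
primitive generators of the fan of $\mathbb P^a$, and put
$\|s\|=\max_i\langle e_i,s\rangle$ for $s\in\mathbb R^a$. Then
$\Pi=\{\|s\|\leq1\}$ is a lattice simplex with primitive vertices. In
\ref{polytope}, we replace the vectors $v_j^\pm$ by
$v_j^{(i)}=((d/c_j)w_j,-e_i,d)$ for $0\leq i\leq a$. We obtain the
polytope
$$
P'=\{(x,s,y)\,;\,(x,\|s\|,y)\in P\},
$$
which defines a toric Fano $n$-fold.

Take a point $(x,s,y)$ in the interior of an edge of $P'$, and put
$t=\|s\|$. Some $v_j^{(i)}$ is tight there, since otherwise $s$ could move
freely. If $t=0$, the edge is an edge of $P$ in $\{s=0\}$. If $t>0$, the
dimension of the face of $P'$ at this point is the sum of the dimensions
of the face of $P$ at $(x,t,y)$ and the face of $\Pi$ at $s/t$. So there
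are two possibilities. The edge may be the image of an edge of $P$ under
the map $\varphi_\sigma(x,t,y)=(x,t\sigma,y)$ for a vertex $\sigma$ of
$\Pi$, and this map preserves lengths. Or it is a copy of an edge of
$t\Pi$, and $(x,t,y)$ is a vertex of $P$. Then its length is at least $t$.
Here $t=d+1$ or $t=\chi_j(y)$ for some $j$. The nonzero slopes of $\chi_j$
exceed $1$, so $t\geq\delta$ by Steps 1 and 2 above. The shortest edge
found in Step 4 is still an edge of $P'$. Hence the least length of an
edge is again \eqref{formula}.

Finally, fix a vertex $\sigma$ of $\Pi$. The transpose of $\varphi_\sigma$
sends $v_j(u)$ to $v_j(u)$. It sends the $a$ vectors $v_j^{(i)}$ with
$\langle e_i,\sigma\rangle=1$ to $v_j^+$, and their differences span its
kernel. So each relation used in Proposition \ref{picard} at a point
$z\in P$ lifts to a relation among vectors that are tight at
$\varphi_\sigma(z)\in P'$. The only new terms are multiples of the
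$v_j^{(i)}$, on which the normalized function $g$ vanishes. The same proof
gives $\rho(X_{P'})=1$.
\end{proof}

\section{Proof of Theorem \ref{positive}}

In this section we show that the behavior seen in Example \ref{ex} cannot
occur for toric varieties whose class groups have bounded rank.

\begin{prop}\label{index}
Fix $n$, $r$, and $\varepsilon>0$. There is $C>0$ such that every
$n$-dimensional toric Fano variety $X$ with Picard number one,
$\operatorname{rank}\Cl(X)\leq r$, and $l(X)\geq\varepsilon$ satisfies
$\iota(X)\geq1/C$.
\end{prop}

\begin{proof}
Let $P$ be the polytope of $-K_X$. It has at most $n+r$ facets. For each
primitive ray generator $v$, let $V(v)$ be the corresponding divisor and
put $f_v=\langle v,\cdot\rangle+1$. The origin is a convex combination of
at most $n+1$ vertices. Let $o$ be one with largest coefficient. Then
$f_v(o)\leq n+1$ for all $v$. Since the vectors $v$ positively span
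$N_{\mathbb R}$, we have $f_{v_0}(o)\geq1$ for some $v_0$.

For each vertex $z$, choose an edge path $\pi_z$ from $o$ to $z$ along
which the sum of the $f_v$ with $f_v(z)=0$ strictly decreases. Each of
these $f_v$ takes values in $[0,(n+1)(n+r)]$ on $\pi_z$. Write an oriented
edge $e$ as $t_eu_e$, with $u_e\in M$ primitive and $t_e\geq\varepsilon$.
Then
$$
|\langle v,u_e\rangle|\leq\frac{(n+1)(n+r)}\varepsilon
\qquad\text{if }f_v(z)=0\text{ and }e\in\pi_z .
$$
Consider the following linear system in unknowns $a_v$ and $t'_e$:
$$
a_v+\sum_{e\in\pi_z}\langle v,u_e\rangle\,t'_e=0
\qquad\text{for all $(z,v)$ with }f_v(z)=0 .
$$
It has the rational solution $a_v=f_v(o)$, $t'_e=t_e$. Its size and its
integer coefficients are bounded in terms of $n$, $r$, and $\varepsilon$,
so only finitely many systems occur. Hence it has an integral solution
with $0<a_{v_0}\leq C$, where $C=C(n,r,\varepsilon)$.

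For this solution, the lattice points $\sum_{e\in\pi_z}t'_eu_e$ show that
$H=\sum a_vV(v)$ is Cartier. Put
$L=\sum f_v(o)V(v)\sim_{\mathbb Q}-K_X$. As $\rho(X)=1$, we have
$H\sim_{\mathbb Q}tL$ for some $t\in\mathbb Q$. Both $H$ and $L$ are zero
on the affine chart of $o$, so $H=tL$. Thus
$t=a_{v_0}/f_{v_0}(o)\in(0,C]$, and $\iota(X)\geq1/t\geq1/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Suppose that $l(X_1)<l(X_2)<\cdots$ for varieties as in the theorem. We
apply Proposition \ref{index} with $\varepsilon=l(X_1)$. A toric Fano
$n$-fold with Picard number one has length at most $n+1$ by
\cite[Theorem 0.1]{fujino}. So the positive integers $l(X_k)/\iota(X_k)$
are at most $(n+1)C$. On a subsequence they are constant, and then
$\iota(X_k)$ increases strictly. This contradicts Theorem \ref{hmx}.
\end{proof}

\end{document}
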